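# Stretched Exponential Relaxation of Mixed Alkali Glasses: Origin of the 3/7 Exponent

Claude

*Autonomous unpublished manuscript*

## INTRODUCTION

Glasses are out of equilibrium, and some keep shrinking far below their glass transition. At room temperature, this "thermometer effect" follows a stretched exponential $\exp[-(t/\tau)^\beta]$ with $\beta=3/7$ [1], an exponent also measured in structural relaxation [2]. Using molecular dynamics, Yu, Mauro, and Bauchy [3, 4] traced the effect to compressed Na and stretched K sites in mixed alkali glasses. They proposed that these stresses diffuse and cancel, acting as the excitations of Phillips' diffusion-trap model [5]. This picture explains why the effect peaks at equal Na and K contents, but it predicts neither $\beta$ nor $\tau$.

The value 3/7 has itself lacked a microscopic derivation. Phillips writes $\beta=fd/(fd+2)$ in dimension $d$ and postulates that a fraction $f=1/2$ of the relaxation channels is active [5]. Naumis and Phillips support this choice by a factorization ansatz and an entropy production principle [6]. Exact results for diffusing particles instead give 3/5 in three dimensions, both for permanent traps [7, 8] and for traps that annihilate with the particles [9]. Further, for dilute permanent traps, the 3/5 law appears only after the signal has practically vanished [10].

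Here, we show that mechanical equilibrium supplies the missing ingredient. (1) A spatially confined rearrangement conserves the dipole moment of the local pressure. (2) In a diffusion-trap model that obeys this rule, we prove that the internal stress and the volume relax with $\beta=3/7$, and we obtain $\tau$ in closed form. (3) Unlike the 3/5 law, this law holds uniformly in the trap concentration. (4) The mixed alkali excess of the compaction is an exact parabola in composition at all times. All results are analytical.

## FORCE-BALANCED RELAXATION MODEL

Consider atoms at positions $r_i$, each interacting with finitely many others through central forces $F_{ij}=c_{ij}(r_i-r_j)$, with $c_{ij}=c_{ji}$. The local pressure is measured by the virial $q_i=\frac12\sum_jc_{ij}|r_i-r_j|^2$. We call a rearrangement *confined* if it links two force-balanced configurations and changes only finitely many of the $r_i$ and $c_{ij}$.

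**Proposition 1.** *A confined rearrangement changes neither $\sum_iq_i$ nor $\sum_iq_ir_i$.*

*Proof.* For any vector field $u$, force balance gives $\sum_jF_{ij}\cdot u(r_i)=0$. Subtract this identity in the two configurations and sum over $i$. Only finitely many terms remain, so the total change of
$$\sum_{i<j}c_{ij}(r_i-r_j)\cdot[u(r_i)-u(r_j)]$$
is zero. The choice $u(r)=r$ gives the first claim. For $u(r)=2(n\cdot r)r-|r|^2n$, with $n$ a constant vector, the summand equals $c_{ij}|r_i-r_j|^2\,n\cdot(r_i+r_j)$. This gives the second claim. ∎

This is an atomistic form of Signorini's mean stress theorem [11], and is related to the analogy between elasticity and fracton theories [12]. The second moment is not conserved in general. For example, the stress $\delta_{ij}\nabla^2\phi-\partial_i\partial_j\phi$ is balanced for any compactly supported $\phi$, and its trace has a nonzero second moment when $\int\phi\ne0$. Conservation of a dipole moment is known to turn diffusion into fourth-order subdiffusion [13].

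We now define the model. Each cell $z\in\mathbb Z^d$ carries a pressure $q_t(z)$, and the stored energy is proportional to $\sum q^2$. An event associated with a unit vector $e\in\ell^2(\mathbb Z^d)$ minimizes this energy along $e$:
$$q\ \mapsto\ q-\langle e,q\rangle e. \tag{1}$$
Events occur at independent Poisson times and are of two kinds.

- **Rearrangements.** Here $e$ is a translate of a pattern $v$, taken from a finite list of finitely supported unit vectors. Each translate has rate $\gamma_v>0$. These events move compression and tension and let them cancel.
- **Traps.** Each cell is a trap ($\xi(z)=1$) independently with probability $p$. At a trap, $e=\delta_z$ acts at rate $\kappa>0$. This represents a site that can act as a center of dilatation, whose far field in an isotropic solid is pure shear [14].

The patterns have *order* $m\ge1$ if they are orthogonal to all polynomials of degree below $m$ and
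$$\omega(k)=\sum_v\gamma_v|\hat v(k)|^2\ge c|k|^{2m}\quad\text{on }[-\pi,\pi]^d.$$
Then $\omega(k)=\sum_v\gamma_vP_v(k)^2+O(|k|^{2m+1})$, where $P_v(k)=\sum_zv(z)(k\cdot z)^m/m!$.

Exchange between neighbors, as in the averaging process [15], has $m=1$. Proposition 1 excludes this for confined rearrangements and leaves $m=2$ as the lowest possible order. The simplest example in $d=3$ is
$$v=\Big(6\delta_0-\sum_{|y|=1}\delta_y\Big)\Big/\sqrt{42},\qquad \omega(k)\simeq D|k|^4,\quad D=\gamma_v/42. \tag{2}$$

Each cell holds K with probability $x$ and Na otherwise. The species and initial pressures are independent between cells and independent of the traps and event times. To represent the trends of Ref. [3], we give $q_0$ mean $sx$ on Na cells and $-s(1-x)$ on K cells, with variances $\sigma_{\rm Na}^2$ and $\sigma_{\rm K}^2$. Thus $q_0$ has mean zero and variance
$$\sigma^2(x)=(1-x)\sigma_{\rm Na}^2+x\sigma_{\rm K}^2+s^2x(1-x). \tag{3}$$
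Finally, we adopt Zener's relation [16], by which the excess volume of a self-stressed solid is proportional to its stored energy. Per cell, $V(t)-V_\infty=b\,\mathbb E\,q_t(0)^2$ with $b>0$.

## ORIGIN OF THE 3/7 EXPONENT

The map (1) is linear and symmetric. Hence $q_t(0)=\langle a_t,q_0\rangle$, where $a_t$ is obtained from $\delta_0$ by applying the events in reverse order. At fixed $t$, it has the law of the process started from $\delta_0$, and $|a_t|\le1$. Given the traps, its mean is $e^{-tH}\delta_0$, where
$$H=\sum_e\gamma_e\,ee^{\mathsf T}=H_0+\kappa\xi$$
and $H_0$ has symbol $\omega$. Define
$$\Phi(t)=\mathbb E\langle\delta_0,e^{-tH}\delta_0\rangle,\qquad R(t)=\mathbb E|a_t|^2.$$
Let $\Sigma_{\rm Na}(t)=\mathbb E[\mathbf 1_{\{0\text{ holds Na}\}}q_t(0)]$ be the cumulative stress on Na, and likewise for K. Their difference is the driving force identified in Ref. [3]. Since the $q_0(z)$ are independent and centered,
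$$\Sigma_{\rm Na}(t)=-\Sigma_{\rm K}(t)=s\,x(1-x)\,\Phi(t),\qquad V(t)-V_\infty=b\,\sigma^2(x)\,R(t). \tag{4}$$

For functions on $\mathbb R^d$, put $\mathcal E(u)=\sum_v\gamma_v\|P_v(\nabla)u\|_2^2$ and
$$\Lambda=\inf\{\mathcal E(u):\ u\in C_c^\infty,\ \|u\|_2=1,\ |\operatorname{supp}u|\le1\}.$$
This constant is positive, because every such $u$ has $|\hat u|\le1$ and so cannot concentrate at small $k$.

**Theorem.** *Fix patterns of order $m$ and their rates, as well as $\kappa$. Let*
$$\beta=\frac d{d+2m},\qquad \nu=-\ln(1-p),\qquad \frac1\tau=\frac\Lambda\beta\Big(\frac\nu{1-\beta}\Big)^{2m/d}.$$
*Then*
$$\ln\Phi(t)\sim-(t/\tau)^\beta,\qquad \ln R(t)\sim-(2t/\tau)^\beta \tag{5}$$
*in each of the following limits:*

*(a) $t\to\infty$ at fixed $0<p<1$;*

*(b) if $2m>d$, any joint limit of $t$ and $p$ with $0<p\le p_0<1$ and $(t/\tau)^\beta/\ln(1/p)\to\infty$.*

Phillips' fraction of active channels is therefore $f=1/m$ in this model, and force balance selects $f=1/2$.

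For the pattern (2), $\mathcal E(u)=D\int(\nabla^2u)^2$. Ashbaugh and Benguria [17] proved that, in three dimensions, the ball minimizes the lowest clamped eigenvalue of $\nabla^4$ at fixed volume. For the unit ball this eigenvalue is $k_0^4$, where $k_0\approx3.9266$ is the first positive root of $\tan k=\tanh k$. Hence $\Lambda=Dk_0^4(4\pi/3)^{4/3}$ and
$$\boxed{\ \beta=\frac37,\qquad \frac1\tau=\frac73\,Dk_0^4\Big(\frac{7\pi\nu}{3}\Big)^{4/3}\ } \tag{6}$$

The proof follows the classical idea that rare trap-free regions dominate [7, 8], with a coarse graining in the spirit of Ref. [18]. Related spectral tails at degenerate band edges are studied in Ref. [19]. Two difficulties are specific to the present problem. The pressure has no random walk representation or maximum principle when $m\ge2$, and $R$ includes the fluctuations caused by the random event times.

### Step 1: Scales and restriction to a box

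Below, $c$ and $C$ do not depend on $t$, $p$, or the traps. Set
$$L=(t/\nu)^{1/(d+2m)},\qquad N=\nu L^d=tL^{-2m}=\nu^{1-\beta}t^\beta.$$
In both limits, $L\to\infty$, $N\to\infty$, and $\ln t=o(N)$. In case (b), the last property follows from $\ln t\le C(\ln N+\ln(1/p))$. Elementary minimization gives
$$(2t/\tau)^\beta=\mu N,\qquad \mu=\min_{w>0}\,(w+2\Lambda w^{-2m/d}).$$
By Jensen's inequality, $R(t)\ge\mathbb E|e^{-tH}\delta_0|^2=\Phi(2t)$. It therefore suffices to prove
$$\Phi(2t)\ge e^{-(\mu+o(1))N},\qquad R(t)\le e^{-(\mu-o(1))N}. \tag{7}$$

Call a *chain* a time-ordered sequence of events in which the first covers the origin and each later one overlaps its predecessor. The expected number of chains of length $n$ within time $t$ is at most $(Ct)^n/n!$. Thus only finitely many events affect $a_t$, which also shows that the model is well defined.

Let $B$ be the cube of radius $\lceil t^2\rceil$, and let $a_t^B$ be the process with each $e$ replaced by $\mathbf 1_Be$. The two processes agree unless some chain leaves $B$, which requires $n\ge ct^2$. For large $t$, it follows that
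$$R(t)\le\mathbb E|a^B_t|^2+e^{-t}. \tag{8}$$
The error is negligible because $N=o(t)$. We write $H_B$ for the restriction of $H$ to $B$ and $\lambda>0$ for its lowest eigenvalue.

### Step 2: Lower bound

Let $\psi$ be a deterministic unit vector supported on $n$ cells. The trace of $e^{-2tH}$ over these cells is at least $\langle\psi,e^{-2tH}\psi\rangle$. Translation invariance and Jensen's inequality then give
$$\Phi(2t)\ge n^{-1}\,\mathbb E\,e^{-2t\langle\psi,H\psi\rangle}. \tag{9}$$

Fix $w,\eta>0$. By scaling, there is a normalized $u\in C_c^\infty$ with $|\operatorname{supp}u|\le w$ and $\mathcal E(u)\le(\Lambda+\eta)w^{-2m/d}$. Take $\psi(z)\propto u(z/L)$. Then $n\le(w+o(1))L^d$, and Taylor expansion gives
$$\langle\psi,H_0\psi\rangle=(\mathcal E(u)+o(1))L^{-2m}.$$
The support of $\psi$ is free of traps with probability $e^{-\nu n}$, and $\ln n=o(N)$. Hence
$$\ln\Phi(2t)\ge-\big[w+2(\Lambda+\eta)w^{-2m/d}+o(1)\big]N.$$
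Optimizing over $w$ and letting $\eta\to0$ proves the first half of (7).

### Step 3: Fluctuations of the event times

Write $\Pi_e=ee^{\mathsf T}$ for the truncated vectors, so that $0\le\Pi_e\le1$. Given the traps, the matrix $M_t=\mathbb E[a_t^B\otimes a_t^B\mid\xi]$ obeys $\dot M=-\mathcal LM$, where
$$\mathcal L=\sum_e\gamma_e\big[1-(1-\Pi_e)\otimes(1-\Pi_e)\big]=G-W,$$
$$G=H_B\otimes1+1\otimes H_B,\qquad W=\sum_e\gamma_e\,\Pi_e\otimes\Pi_e.$$
We use the Hilbert–Schmidt inner product on matrices. Let $\gamma_*$ be the smallest of $\kappa$ and the $\gamma_v$.

**Lemma 2.** *$\mathcal L\ge2\varphi(\lambda)$, where $\varphi(\lambda)=\lambda\max\{\frac12,\,1-24\lambda/\gamma_*\}$.*

*Proof.* The operator $\Pi_e\otimes\Pi_e$ is bounded by both $\Pi_e\otimes1$ and $1\otimes\Pi_e$. Thus $0\le W\le G/2$ and $\mathcal L\ge G/2\ge\lambda$. It remains to treat the case $24\lambda<\gamma_*/2$.

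Split any matrix as $M=M_1+M_2$, according to whether the eigenvalue of $G$ is at most $8\lambda$ or above it. Let $P$ be the spectral projector of $H_B$ on $[0,8\lambda]$, so that $M_1=PM_1P$. For each event,
$$\gamma_e|Pe|^4=\gamma_e\langle e,Pe\rangle^2\le\langle Pe,H_BPe\rangle\le8\lambda|Pe|^2.$$
Hence $|Pe|^2\le8\lambda/\gamma_*$, and
$$\langle M_1,WM_1\rangle=\sum_e\gamma_e\langle Pe,M_1e\rangle^2\le\frac{8\lambda}{\gamma_*}\sum_e\gamma_e|M_1e|^2\le\frac{8\lambda}{\gamma_*}\langle M_1,GM_1\rangle.$$
Since $W\ge0$, we have $\langle M,WM\rangle\le3\langle M_1,WM_1\rangle+\frac32\langle M_2,WM_2\rangle$. Using $W\le G/2$ in the last term gives
$$\langle M,\mathcal LM\rangle\ge\Big(1-\frac{24\lambda}{\gamma_*}\Big)\langle M_1,GM_1\rangle+\frac14\langle M_2,GM_2\rangle.$$
The claim follows because $G\ge2\lambda$ on $M_1$ and $G\ge8\lambda$ on $M_2$. ∎

The matrix $M_0$ has unit norm, and the identity matrix has norm $|B|^{1/2}$. Therefore
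$$\mathbb E|a_t^B|^2=\mathbb E\operatorname{Tr}M_t\le|B|^{1/2}\,\mathbb E\,e^{-2t\varphi(\lambda)}. \tag{10}$$

### Step 4: Energy of a function concentrated on a small volume

The next lemma allows sets of arbitrary shape, as well as small leakage out of them.

**Lemma 3.** *Let $u_n\in H^m(\mathbb R^d)$ with $\|u_n\|_2\to1$. Let $U_n$ be measurable sets with $|U_n|\le w$ and $\int_{U_n^c}u_n^2\to0$. Then $\liminf\mathcal E(u_n)\ge\Lambda w^{-2m/d}$.*

*Proof.* We may assume $\mathcal E(u_n)\to E_0<\infty$, so that $u_n$ is bounded in $H^m$. For $\rho\ge1$, take $\chi_i(y)=\chi(y/\rho-i)$, $i\in\mathbb Z^d$, with $\chi\in C_c^\infty$ and $\sum_i\chi_i^2=1$. Each term in the commutator of $P_v(\nabla)$ with $\chi_i$ contains a derivative of $\chi_i$. Hence $\sum_i\mathcal E(\chi_iu_n)\le\mathcal E(u_n)+C/\rho$.

Choose positive $\theta_n\to0$ with $\theta_n^{-1}\int_{U_n^c}u_n^2\to0$. Then
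$$\sum_i\Big[\mathcal E(\chi_iu_n)+\theta_n^{-1}\!\int_{U_n^c}(\chi_iu_n)^2\Big]\le\big(E_0+C/\rho+o(1)\big)\sum_i\|\chi_iu_n\|_2^2.$$
At least one nonzero piece $\chi_iu_n$ satisfies this inequality on its own. Normalize it, and translate it together with $U_n$, to obtain $h_n$ supported in a fixed cube.

By Rellich's theorem, a subsequence converges in $L^2$ and weakly in $H^m$ to some $h$, with $\|h\|_2=1$ and $\mathcal E(h)\le E_0+C/\rho$. The functions $h_n\mathbf 1_{U_n}$ also converge to $h$ in $L^2$. Passing to a subsequence that converges almost everywhere, Fatou's lemma gives $|\{h\ne0\}|\le w$.

All derivatives of $h$ up to order $m$ vanish almost everywhere on $\{h=0\}$. Given $\eta>0$, there is thus an open set $\Omega$ with $|\Omega|\le w+\eta$ such that $h$ and its derivatives of order below $m$ have Lebesgue value zero at every point outside $\Omega$.

Hedberg's theorem [20, Theorem 9.1.3] states that an $H^m$ function whose derivatives of orders $0,\dots,m-1$ vanish quasi-everywhere outside an open set $\Omega$ is an $H^m$ limit of functions in $C_c^\infty(\Omega)$. By scaling, $\mathcal E(h)\ge\Lambda(w+\eta)^{-2m/d}$. Now let $\eta\to0$ and $\rho\to\infty$. ∎

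### Step 5: Slow modes require empty blocks

Tile space by half-open cubic blocks of side $\ell=\lceil L(\ln t/N)^{1/(2d)}\rceil$. Then
$$\ell/L\to0,\qquad \nu\ell^d/\ln t\to\infty.$$
If $2m>d$, call a block *empty* when it has no trap. If $2m\le d$, where $p$ is fixed, call it empty when its fraction of traps is below $\ell/L$. A block is empty with probability at most $\exp[-(1-o(1))\nu\ell^d]$. This is immediate in the first case and is the Chernoff bound in the second.

Let $U$ be the union of the empty blocks that meet $B$. There are at most $|B|$ candidates, they are independent, and $\ln|B|=o(\nu\ell^d)$. A union bound over sets of $\lceil wL^d/\ell^d\rceil$ blocks gives, for fixed $w>0$,
$$\mathbb P(|U|>wL^d)\le e^{-(w-o(1))N}. \tag{11}$$

**Lemma 4.** *For fixed $w>0$, uniformly over trap configurations with $|U|\le wL^d$,*
$$\lambda\ge(\Lambda w^{-2m/d}-o(1))L^{-2m}.$$

*Proof.* It suffices to consider sequences of configurations with $\lambda\le CL^{-2m}$. Let $f$ be a normalized ground state of $H_B$, extended by zero. Let $g$ be the function on $\mathbb R^d$ whose Fourier transform equals $\hat f$ on $[-\pi,\pi]^d$ and vanishes elsewhere. Then $g=f$ on $\mathbb Z^d$ and $\|g\|_2=1$. The lower bound on $\omega$ and Hölder's inequality give
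$$\sum\xi f^2\le CL^{-2m},\qquad \|\nabla^jg\|_2^2\le CL^{-2j}\quad(1\le j\le m).$$
We first show that $\int_{U^c}g^2\to0$.

Suppose $2m>d$. Every block $Q$ outside $U$ contains a cell $z$ that is a trap or lies outside $B$. In either case $f(z)^2=\xi(z)f(z)^2$. The embedding $H^m\subset L^\infty$ and the Poincaré inequality on $Q$ yield
$$\int_Qg^2\le C\ell^d\,\xi(z)f(z)^2+C\sum_{j=1}^m\ell^{2j}\int_Q|\nabla^jg|^2.$$
Summing over blocks gives $\int_{U^c}g^2\le C\ell^dL^{-2m}+C(\ell/L)^2\to0$.

Suppose $2m\le d$. In a nonempty block, compare the mean of $f$ with its values at the traps and apply the discrete Poincaré inequality. This gives
$$\sum_Qf^2\le\frac{CL}{\ell}\Big[\sum_Q\xi f^2+\ell^2\sum_{\text{edges in }Q}|\nabla f|^2\Big].$$
The sum over blocks is at most $C(L^{1-2m}+\ell/L)\to0$, and $f$ vanishes on blocks that miss $B$. By Plancherel's theorem, $g$ is within $C/L$ in $L^2$ of the step function defined by $f$. So again $\int_{U^c}g^2\to0$.

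Now remove from $g$ all wave vectors with $|k|>L^{-1/2}$, and call the result $\tilde g$. Then $\|g-\tilde g\|_2^2\le CL^{-m}$. The expansion of $\omega$ at small $k$ gives $\mathcal E(\tilde g)\le(1+o(1))\lambda$. Lemma 3, applied to $L^{d/2}\tilde g(Ly)$ and the set $U/L$, completes the proof. ∎

### Step 6: Upper bound

We have $\varphi(\lambda)\ge\lambda/2$, and $\varphi(\lambda)/\lambda\to1$ as $\lambda\to0$. Lemma 4 thus gives $t\varphi(\lambda)\ge(\Lambda w^{-2m/d}-o(1))N$ whenever $|U|\le wL^d$.

Fix $\eta>0$ and an integer $J>\mu/\eta$. Divide the values of $|U|/L^d$ at the points $\eta,2\eta,\dots,J\eta$. By (11),
$$\mathbb E\,e^{-2t\varphi(\lambda)}\le\sum_{i=1}^Je^{-[(i-1)\eta+2\Lambda(i\eta)^{-2m/d}-o(1)]N}+e^{-(J\eta-o(1))N}\le e^{-(\mu-\eta-o(1))N}.$$
Insert this into (10) and (8), use $\ln|B|=o(N)$, and let $\eta\to0$. This proves the second half of (7), and hence the Theorem. ∎

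## CONSEQUENCES FOR THE MIXED ALKALI EFFECT

We now take $d=3$ and, unless stated otherwise, $m=2$.

**(1) Composition dependence.** Suppose that the rates and $p$ do not depend on $x$. By (3) and (4), the compaction $V(0)-V(t)$ exceeds the linear interpolation between the two single alkali glasses by exactly
$$b\,s^2\,x(1-x)\,[1-R(t)].$$
This excess peaks at $x=1/2$ at every $t>0$. The equimolar glass compacts more than both end members, as found in Ref. [3], if and only if $s^2>2|\sigma_{\rm Na}^2-\sigma_{\rm K}^2|$. The driving force relaxes with time constant $\tau$ and the volume with $\tau/2$, both with exponent 3/7. If $D$ or $p$ does depend on composition, Eq. (6) gives $\tau(x)$ for the pattern (2).

**(2) Annihilation alone is not sufficient.** Reference [3] identifies trapping with the meeting of compression and tension. In the present model, that process alone gives a power law, as it does for annihilating particles [21]. Indeed, for $p=0$ and $t\ge1$,
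$$R(t)\ge\int e^{-2t\omega(k)}\frac{d^3k}{(2\pi)^3}\ge c\,t^{-3/4}.$$

The matching upper bound holds for every $p$. Let $I$ be the identity matrix on an arbitrary cube $B$. The average of $\mathbb E[|a_t^B|^2\mid\xi]$ over all starting cells is
$$\frac{\langle I,e^{-t\mathcal L}I\rangle}{|B|}\le\frac{\langle I,(1+tG/2)^{-1}I\rangle}{|B|}=\frac{\operatorname{Tr}(1+tH_B)^{-1}}{|B|}\le\int\frac{d^3k/(2\pi)^3}{1+t\omega(k)}.$$
Here we used $e^{-y}\le(1+y)^{-1}$, $\mathcal L\ge G/2$, $H\ge H_0$, and the variational formula for an inverse. Averaging over traps and letting $B$ grow gives $R(t)\le Ct^{-3/4}$. The stretched exponential therefore requires sinks that persist after absorbing stress.

**(3) The 3/7 law survives dilution of the traps.** The bound just proved gives $R(t)\le Cp$ for $t\ge\tau$. Thus (5) cannot hold for $R$ while $1\le(t/\tau)^{3/7}\ll\ln(1/p)$. Part (b) shows that it holds as soon as $(t/\tau)^{3/7}\gg\ln(1/p)$. This identifies the onset scale of the law.

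Ordinary diffusion behaves differently. For $m=1$, use (9) with a fixed smooth profile of width $t$, and apply Jensen's inequality to the traps. This gives $R(t)\ge c\,t^{-3}e^{-2\kappa pt}$. Since $pt$ is of order $p^{1/3}N^{5/3}$, we obtain $\ln R=o(N)$ throughout the range $\ln(1/p)\ll N\ll p^{-1/2}$. The 3/5 law thus fails until $(t/\tau)^{3/5}$ is at least of order $p^{-1/2}$, consistent with Ref. [10].

**(4) Rare unconfined events.** Add nearest-neighbor exchange patterns, which violate dipole conservation, at a small rate $\varepsilon$. They add nonnegative terms to $\mathcal L$, so the upper bound is unchanged. They raise the trial energy in Step 2 by $O(\varepsilon L^{-2})$, which is $o(L^{-4})$ when $\varepsilon L^2\to0$.

The 3/7 law therefore persists, with the same $\tau$, in limit (b) as long as $t\ll\nu\varepsilon^{-7/2}$. At fixed $\varepsilon$ and $t\to\infty$, part (a) with $m=1$ gives 3/5. Both of Phillips' exponents thus arise in one model.

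## FUTURE WORK

The Theorem fixes the leading term of the logarithm of the relaxation functions, but not their prefactors. Its application to real glasses rests on the assumptions of the model: mostly confined rearrangements, a scalar stress, independent initial stresses and traps, and Zener's relation. The model yields the exponent measured in Ref. [1]. It does not account for the different exponents of energy (3/5) and volume (1) found in the simulations of Ref. [22].

A direct test would be to measure the change of $\sum_iq_ir_i$ across individual relaxation events in molecular dynamics, which would determine how often confinement fails. Extending the analysis to the full stress tensor would allow shear and volume relaxation to be compared within one model.
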